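\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Strong Sard Conjecture\\ for analytic distributions in dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Belotto da Silva, Figalli, Parusi\'nski and Rifford: for a totally nonholonomic analytic distribution of rank 2 on a 3-manifold, the singular horizontal paths of bounded length issued from a point fill a semianalytic curve. Near each point of the Martinet surface we construct a continuous function whose zero set is a finite union of horizontal analytic arcs, and which satisfies a Gronwall inequality along every singular path. The main tools are the theorems of Weierstrass and Puiseux and the contraction principle. No resolution of singularities, of the surface or of its foliation, is needed.
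\end{abstract}

\section{Introduction}

Let $M$ be a connected manifold and $\Delta\subset TM$ a \emph{totally nonholonomic distribution}, that is, a subbundle whose local sections and their iterated brackets span every tangent space. A path $\gamma:[0,1]\to M$ of class $W^{1,2}$ is \emph{horizontal} if $\dot\gamma\in\Delta$ almost everywhere. It is \emph{singular} if it is a critical point of the end-point mapping $\gamma\mapsto\gamma(1)$, defined on the horizontal paths with the same initial point; see \cite{Mon,Rif}. Given $o\in M$, a Riemannian metric $g$ and $L>0$, we set
\begin{align*}
\cX^{o}_{\Delta}&:=\bigl\{\gamma(1)\,\vert\,\gamma \text{ singular},\ \gamma(0)=o\bigr\},\\
\cX^{o,L}_{\Delta,g}&:=\bigl\{\gamma(1)\,\vert\,\gamma \text{ singular},\ \gamma(0)=o,\ \mathrm{length}^g(\gamma)\le L\bigr\}.
\end{align*}
The Sard Conjecture predicted that $\cX^o_\Delta$ is always Lebesgue negligible. Lerario, Rizzi and Tiberio \cite{LRT} recently found a smooth counterexample in dimension 4. For rank 2 in dimension 3, however, nonconstant singular paths are confined to the Martinet surface $\Sigma$, and much more is expected.

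\medskip
\noindent{\bf Strong Sard Conjecture in dimension 3.} {\em All the sets $\cX^o_\Delta$ have Hausdorff dimension at most $1$.}
\medskip

Zelenko and Zhitomirskii \cite{ZZ} established this for generic distributions. Belotto da Silva and Rifford \cite{BR} showed that $\cX^o_\Delta$ has zero area when $\Sigma$ is smooth, and also for a class of singular analytic $\Sigma$. The analytic case was settled by Belotto da Silva, Figalli, Parusi\'nski and Rifford \cite{BFPR}, in the precise form below. As in their paper, a \emph{singular horizontal curve} is the image of a singular path, and a \emph{semianalytic curve} is a compact connected semianalytic set of dimension at most $1$.

\begin{theorem}[{\cite[Theorem 1.1]{BFPR}}]\label{thm:main}
Let $\Delta$ be a totally nonholonomic analytic distribution of rank $2$ on an analytic manifold $M$ of dimension $3$, and let $o\in M$.
\begin{itemize}
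\item[(i)] Every singular horizontal curve is a semianalytic curve.
\item[(ii)] For every complete smooth Riemannian metric $g$ and every $L>0$, the set $\cX^{o,L}_{\Delta,g}$ is a finite union of singular horizontal curves, and is a semianalytic curve.
\item[(iii)] The set $\cX^o_\Delta$ is a countable union of semianalytic curves. In particular its Hausdorff dimension is at most $1$.
\end{itemize}
\end{theorem}

Combined with the theorem of Hakavuori and Le Donne on corners \cite{HL}, this yields the $C^1$ regularity of minimizing geodesics for such distributions; see \cite{BFPR} for the short deduction.

The main difficulty in Theorem \ref{thm:main} is that a trajectory in $\Sigma$ may approach a point while crossing the singular set of $\Sigma$ infinitely often, passing from one sheet to another in an arbitrary order. In \cite{BFPR} these monodromic trajectories are shown to have infinite length. The argument resolves the singularities of $\Sigma$, of the induced metric and of the characteristic foliation. It then compares the lengths of neighbouring trajectories by means of Speissegger's Hardy field of transition maps \cite{Spe}, and concludes with Stokes' theorem in $T^*M$. Subanalytic and symplectic arguments replace part of this machinery in \cite{BPR}, where the conclusions are of measure-zero type. We know of no other proof of Theorem \ref{thm:main}.

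The purpose of this paper is to give a direct one. In suitable coordinates $\Delta=\ker(dz-A\,dy)$ and $\Sigma=\{A_x=0\}$. On a sheet $x=\xi(y,z)$ of $\Sigma$, horizontal paths thus satisfy
\[
dz=c(y,z)\,dy,\qquad c(y,z):=A(\xi(y,z),y,z).
\]
The critical point $\xi$ of $A(\cdot,y,z)$ may be very singular, but the critical value $c$ is Lipschitz in $z$, because $c_z=A_z$. We cut $\Sigma$ into sheets along finitely many Puiseux arcs, integrate $dz-A\,dy$ along each arc, and interpolate linearly in $z$ across each sheet. The resulting function $F$ satisfies
\[
|dF|\le C\,|F|\,|dy|
\]
along every singular path, provided that it does not change sign within a sheet. Where it does, Picard iteration produces a horizontal Puiseux arc, along which we cut once more. By Gronwall's lemma, a singular path issued from the origin cannot leave $\{F=0\}$, which is a finite union of arcs. The order in which the path visits the sheets plays no role.

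Several ingredients have antecedents. The normal form of $\Delta$ is classical, and a stratification of $\Sigma$ into arcs and surfaces is also the starting point of \cite{BFPR}. The identity $c_z=A_z$ is the usual envelope formula; it takes the place of the divergence bound discovered in \cite{BR} and used in \cite{BFPR}. Cutting along the real parts of complex roots is a device from the preparation theorems for subanalytic functions \cite{Par,LR}. The fixed point argument of Section \ref{sec:sep} is in the spirit of Briot and Bouquet \cite{BB}. To our knowledge, the function $F$ and its use are new.

Section \ref{sec:martinet} sets up the coordinates and the stratification. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, except for the existence of the horizontal arcs (Proposition \ref{prop:sep}), which is the subject of Section \ref{sec:sep}. The appendix states the classical facts on Puiseux series and semianalytic sets that we use.

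\medskip
{\bf From now on, $M$ and $\Delta$ are as in Theorem \ref{thm:main}.}

\section{The Martinet surface and critical values}\label{sec:martinet}

\subsection{The Martinet surface}

The \emph{Martinet surface} is the closed set
\[
\Sigma:=\bigl\{p\in M\,\vert\,\Delta_p+[\Delta,\Delta]_p\ne T_pM\bigr\}.
\]
Constant paths are singular, and a nonconstant horizontal path is singular if and only if it lies in $\Sigma$ (see \cite[Example 1.17]{Rif}). We use nothing else about singular paths.

\begin{lemma}[Adapted coordinates]\label{lem:coord}
Every $p\in\Sigma$ is the origin of analytic coordinates $(x,y,z)$ in which
\[
\Delta=\ker(dz-A\,dy),\qquad \Sigma=\{A_x=0\},\qquad A_x(\cdot,0,0)\not\equiv0,
\]
for some analytic function $A$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:coord}]
Take an analytic section $X$ of $\Delta$ with $X(p)\neq0$, and coordinates in which $X=\partial_x$. After exchanging $y$ and $z$ if necessary, $\Delta$ is spanned by $X$ and a field $Y=\partial_y+A\,\partial_z$. Since $[X,Y]=A_x\partial_z$, the first two properties hold. The third says that the germ at $p$ of the orbit of $X$ is not contained in $\Sigma$. It therefore suffices to find $\kappa\in[-1,1]$ such that $Y+\kappa X$ has this property, and to start again with that field in place of $X$.

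The orbit of $Y+\kappa X$ is $y\mapsto(\kappa y,y,z_\kappa(y))$, where
\[
z_\kappa'=A(\kappa y,y,z_\kappa),\qquad z_\kappa(0)=0,
\]
and $z_\kappa(y)$ is analytic in $(\kappa,y)$ for $|\kappa|\le 1$ and $y$ small. Suppose that $A_x$ vanishes along all these orbits. Then $u=\partial_\kappa z_\kappa$ solves $u'=A_zu$ with $u(0)=0$, so $z_\kappa=z_0$ for every $\kappa$. Hence $z_0'(y)=A(x,y,z_0(y))$ for $|x|\le|y|$, and by analyticity for all small $(x,y)$. Thus $X$, $Y$ and all their brackets are tangent to the surface $\{z=z_0(y)\}$, contradicting total nonholonomicity.
\end{proof}

\subsection{Stratification of the Martinet surface}\label{sec:strat}

Fix $p\in\Sigma$ and adapted coordinates. Apply the Weierstrass preparation theorem to $A_x$ and discard repeated factors. This gives a polynomial $P$, monic in $x$ with real analytic coefficients in $(y,z)$, such that $P(x,0,0)=x^d$ and the discriminant $D(y,z)$ of $P$ is not identically zero. Choose $R>0$ small and then $\rho>0$ small, so that:
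\begin{itemize}
\item $A$ and $P$ are holomorphic near the polydisc $\{|x|\le R,\ |y|\le\rho,\ |z|\le\rho\}$;
\item for $|y|,|z|\le\rho$, the roots of $P(\cdot,y,z)$ lie in $\{|x|<R\}$, and they are exactly the zeros of $A_x(\cdot,y,z)$ in this disc;
\item for small complex $y=s^k\ne0$, the zeros of $D(y,\cdot)$ in $\{|z|\le\rho\}$ are the values $\eta_j(s)$ of finitely many (possibly no) complex Puiseux series vanishing at $0$.
\end{itemize}
For the last item, divide $D$ by the largest possible power of $y$ and apply the theorems of Weierstrass and Puiseux. Let $K$ be the maximum of $|A_z|$ on the polydisc.

We work in the real box $\{|x|<R,\ |y|\le\eps,\ |z|\le\rho\}$. The number $\eps>0$ will be decreased finitely many times, so that the properties \eqref{eq:puiseux} of the appendix hold on $(0,\eps]$ for all the nonzero Puiseux series that occur. We describe the half $y>0$ of the box. The half $y<0$ is treated in the same way after replacing $y$ by $-y$.

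Let
\[
-\rho=\theta_0<\theta_1<\dots<\theta_\ell=\rho\qquad\text{on }(0,\eps]
\]
be the distinct real Puiseux series among $-\rho$, $0$, $\rho$ and the $\mathrm{Re}\,\eta_j$. An \emph{arc} is a curve in $\Sigma$ of the form
\[
\Gamma(y)=(\xi(y),y,\theta(y)),\qquad 0<y\le\eps,
\]
where $\xi$ and $\theta$ are real Puiseux series. A \emph{sheet} is the graph $x=\xi(y,z)$ of a real analytic root of $P$ over a sector
\[
\{0<y\le\eps,\ \theta_-(y)<z<\theta_+(y)\},
\]
where $\theta_-$ and $\theta_+$ are two consecutive $\theta_i$.

\begin{lemma}[Arcs and sheets]\label{lem:strat}
The part of $\Sigma$ in the half-box $y>0$ is a disjoint union of finitely many arcs and sheets. For each sheet:
\begin{itemize}
\item[(i)] $\xi$ extends continuously to $\{0<y\le\eps,\ \theta_-\le z\le\theta_+\}$, and its graphs over $z=\theta_\pm(y)$ are two of the arcs, denoted by $\Gamma_\pm$;
\item[(ii)] the function $c(y,z):=A(\xi(y,z),y,z)$ satisfies
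\begin{equation}\label{eq:lip}
|c(y,z)-c(y,\tilde z)|\le K|z-\tilde z|\qquad\forall\, z,\tilde z\in[\theta_-(y),\theta_+(y)].
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:strat}]
Over $z=\theta_i(y)$ the roots of $P$ are Puiseux series, and two distinct ones never meet on $(0,\eps]$. Comparing each root with its conjugate, we see that it is real everywhere or nowhere on $(0,\eps]$. The real ones give the arcs. A sector is simply connected and $D$ does not vanish on it, so there the roots are $d$ analytic functions which never meet. Again each is real everywhere or nowhere, and the real ones give the sheets.

A point $(y,\theta_\pm(y))$ with $y>0$ has arbitrarily small neighbourhoods that meet the sector in a connected set. The set of limit values of the bounded function $\xi$ at this point is therefore connected. It consists of roots of $P$, so it is a single point. Thus $\xi$ extends continuously, and over $z=\theta_\pm(y)$ it must coincide with one of the real Puiseux roots. This proves (i). Finally, since $A_x=0$ on the sheet, we have $c_z=A_x\xi_z+A_z=A_z$, which gives (ii).
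\end{proof}

\subsection{The height of an arc}

\begin{definition}[Height]
For an arc $\Gamma(y)=(\xi(y),y,\theta(y))$, set $a:=A\circ\Gamma$. The \emph{height} of $\Gamma$ is the real Puiseux series
\[
\tau(y):=\theta(y)-\int_0^y a.
\]
\end{definition}

The derivative $\tau'=\theta'-a$ is the value of $dz-A\,dy$ on $\Gamma'$, and $\tau(0)=\theta(0)$. Hence an arc with $\tau\equiv0$ is horizontal, and it tends to $p$ because $P(x,0,0)=x^d$. The height of any other arc has no zero on $(0,\eps]$.

For a sheet, we write $a_\pm=c(\cdot,\theta_\pm)$ and $\tau_\pm$ for the functions attached to $\Gamma_\pm$, and we set
\[
w:=\theta_+-\theta_-,\qquad \lambda:=\frac{\tau_+-\tau_-}{w}.
\]
By \eqref{eq:lip} and \eqref{eq:puiseux},
\[
|\tau_+(y)-\tau_-(y)-w(y)|\le\int_0^y|a_+-a_-|\le K\int_0^y w\le 2Ky\,w(y).
\]
In other words,
\begin{equation}\label{eq:lambda}
|\lambda(y)-1|\le 2Ky.
\end{equation}
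We take $\eps$ so small that $2K\eps<1/3$. Then $2/3<\lambda<4/3$, and in particular $\tau_-<\tau_+$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

There are three steps. We first refine the stratification so that heights do not change sign across a sheet. We then construct the function $F$, which describes the singular paths near $p$. A compactness argument turns this local description into the theorem.

\subsection{Sheets on which the height changes sign}

\begin{proposition}[Separatrices]\label{prop:sep}
If a sheet satisfies $\tau_-<0<\tau_+$ then, after decreasing $\eps$, it contains an arc of height identically zero.
\end{proposition}

The proof is given in Section \ref{sec:sep}. We add one such arc to the stratification for each sheet of this kind. The arc divides its sheet into two parts, which we call sheets as well. They inherit properties (i) and (ii) of Lemma \ref{lem:strat}, and hence \eqref{eq:lambda}. Every sheet now satisfies
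\begin{equation}\label{eq:sign}
\tau_-<\tau_+\quad\text{and}\quad\tau_-\tau_+\ge0\qquad\text{on }(0,\eps].
\end{equation}

\subsection{A Lyapunov function}

Let $U:=\{|x|<R,\ |y|<\eps,\ |z|<\rho\}$. We define $F:\Sigma\cap U\to\R$ by
\[
F:=\begin{cases}
z&\text{on }\{y=0\},\\
\tau(y)&\text{on an arc of height }\tau,\\
(1-\mu)\,\tau_-(y)+\mu\,\tau_+(y)&\text{on a sheet, where }\mu:=\dfrac{z-\theta_-(y)}{w(y)}\in(0,1).
\end{cases}
\]
For $y<0$ the same formulas are used in the reflected coordinates.

\begin{proposition}[Lyapunov function]\label{prop:F}
The function $F$ has the following properties.
\begin{itemize}
\item[(i)] It is continuous, and it vanishes exactly at $p$ and on the arcs of height identically zero.
\item[(ii)] There is $C>0$ such that every horizontal path $\gamma=(x,y,z):[0,1]\to\Sigma\cap U$ satisfies
\[
|F(\gamma(1))|\le|F(\gamma(0))|\,\exp\Bigl(C\int_0^1|\dot y|\Bigr).
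\]
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:F}]
(i) The arcs, and the sheets with their two boundary arcs added, form a finite cover of $\Sigma\cap U\cap\{y\ne0\}$ by relatively closed sets. The function $F$ is continuous on each of them. It is also continuous at the points of $\{y=0\}$, because the definition of the height gives $|F-z|\le|y|\max|A|$ everywhere. By \eqref{eq:sign}, on a sheet we have
\begin{equation}\label{eq:absF}
|F|=(1-\mu)|\tau_-|+\mu|\tau_+|>0.
\end{equation}
Since $p$ is the only point of $\Sigma\cap U$ with $y=z=0$, the zero set is as stated.

(ii) On a sheet, view $F$ as a function of $(y,z)$ and set
\[
m:=(1-\mu)\tau_-'+\mu\tau_+',\qquad \bar a:=(1-\mu)a_-+\mu a_+.
\]
Since $\theta_\pm'=\tau_\pm'+a_\pm$, we have $\mu_z=1/w$ and $\mu_y=-(m+\bar a)/w$. Hence $F_z=\lambda$ and $F_y=m-\lambda(m+\bar a)$, so that
\[
F_y+cF_z=(1-\lambda)\,m+\lambda\,(c-\bar a).
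\]
Let $C_0$ be such that $y|\tau'|\le C_0|\tau|$ for all the arcs, as in \eqref{eq:puiseux}. By \eqref{eq:lambda} and \eqref{eq:absF},
\[
|(1-\lambda)\,m|\le 2Ky\,|m|\le 2KC_0|F|.
\]
By \eqref{eq:lip}, $|c-a_-|\le K\mu w$ and $|c-a_+|\le K(1-\mu)w$. Using \eqref{eq:absF} again,
\[
|\lambda\,(c-\bar a)|\le 2K\mu(1-\mu)\,\lambda w=2K\mu(1-\mu)(\tau_+-\tau_-)\le 2K|F|.
\]
Therefore, with $C:=2K(1+C_0)$,
\begin{equation}\label{eq:key}
|F_y+cF_z|\le C|F|\qquad\text{on every sheet.}
\end{equation}

Now let $f:=F\circ\gamma$, and recall that $\dot z=A(\gamma)\,\dot y$ almost everywhere. Partition $[0,1]$ into finitely many Borel sets $E$, according to whether $\gamma(t)$ lies in $\{y=0\}$, on a given arc, or on a given sheet. On each $E$, the function $f$ agrees with a function $\varphi$ which is locally absolutely continuous on a neighbourhood of $E$ in $[0,1]$ and satisfies $|\dot\varphi|\le C|f||\dot y|$ almost everywhere on $E$. Indeed:
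\begin{itemize}
\item For $\{y=0\}$, take $\varphi(t)=z(t)$. Almost everywhere on $E$ we have $\dot y=0$, hence $\dot\varphi=0$.
\item For an arc, take $\varphi(t)=z(t)-\int_0^{y(t)}a$. Then $\dot\varphi=(A(\gamma)-a(y))\,\dot y$, which vanishes on $E$.
\item For a sheet, take $\varphi(t)=F(y(t),z(t))$, given by the formula for that sheet. Then $\dot\varphi=(F_y+cF_z)\,\dot y$ almost everywhere on $E$, and \eqref{eq:key} applies.
\end{itemize}
A locally absolutely continuous function $\varphi$ maps a Borel set $E'$ onto a set of Lebesgue measure $\mathcal L^1(\varphi(E'))\le\int_{E'}|\dot\varphi|$. Since $f$ is continuous, $f([0,t])$ contains the interval between $f(0)$ and $f(t)$. Consequently
\[
|f(t)-f(0)|\le\sum_E\mathcal L^1\bigl(f(E\cap[0,t])\bigr)\le C\int_0^t|f|\,|\dot y|,
\]
and Gronwall's lemma gives (ii).
\end{proof}

\begin{remark}
Applied to the reversed path, (ii) shows that a horizontal trajectory in $\Sigma\cap U$ which starts outside $\{F=0\}$ and tends to $p$ has infinite length. This is how the monodromic trajectories of \cite{BFPR} are excluded here.
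\end{remark}

\begin{definition}[Branches and stars]
A \emph{branch} at $p$ is an injective analytic horizontal path $\beta:[0,1]\to\Sigma$ with $\beta(0)=p$. A \emph{star} at $p$ is a set $\{p\}\cup\bigcup_i\beta_i([0,1))$, where the $\beta_i$ are finitely many (possibly no) branches at $p$ whose images meet only at $p$.
\end{definition}

\begin{corollary}[Local structure]\label{cor:local}
Every $p\in\Sigma$ has an open neighbourhood $U_p$ and a star $G_p\subset U_p$ at $p$ with the following property: a horizontal path in $\Sigma\cap U_p$ which meets $G_p$ is contained in $G_p$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:local}]
Take $U_p=U$ and $G_p=\{F=0\}$. An arc $\Gamma$ of height zero gives the branch $s\mapsto\Gamma(\eps s^k)$ for a suitable integer $k$, so $G_p$ is a star by Proposition \ref{prop:F}(i). Now apply Proposition \ref{prop:F}(ii) forwards and backwards from a time at which the path meets $G_p$.
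\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

If $o\notin\Sigma$, the only singular path from $o$ is constant. So let $o\in\Sigma$, let $g$ be complete, and put $\cX:=\cX^{o,L}_{\Delta,g}$. Denote by $\cP$ the set of $L$-Lipschitz horizontal paths $[0,1]\to\Sigma$ starting at $o$. By reparametrization,
\[
\cX=\{\gamma(1)\,\vert\,\gamma\in\cP\}=\bigcup_{\gamma\in\cP}\gamma([0,1]).
\]
The set $\cP$ is compact for uniform convergence. This follows from the completeness of $g$ and the Arzel\`a--Ascoli theorem, since $\Sigma$ is closed and the local equation $\dot z=A(\gamma)\dot y$ passes to the limit when the paths converge uniformly and their derivatives converge weakly. Hence $\cX$ is compact and connected.

\medskip
\noindent{\bf Step 1.} {\em If $q\in G_p$, then $G_p$ and $G_q$ coincide near $q$.}

In either star, the points close to $q$ are joined to $q$ by horizontal paths in $\Sigma\cap U_p\cap U_q$. By Corollary \ref{cor:local}, these paths lie in both stars.

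\medskip
\noindent{\bf Step 2.} {\em Every $p\in\cX$ has a neighbourhood $V$ such that $\cX\cap V\subset G_p$.}

Otherwise there are $\gamma_n\in\cP$ with $\gamma_n(1)\to p$ and $\gamma_n(1)\notin G_p$. We may assume that $\gamma_n\to\gamma\in\cP$ uniformly. The set
\[
T:=\bigl\{t\in[0,1]\,\vert\,\gamma_n(t)\in G_{\gamma(t)}\text{ for all large }n\bigr\}
\]
contains $0$ but not $1$. Given $t_0\in[0,1]$, put $q:=\gamma(t_0)$ and choose a compact interval $I$, which is a neighbourhood of $t_0$ in $[0,1]$, with $\gamma(I)\subset U_q$. Then $\gamma(I)\subset G_q$, and $\gamma_n(I)\subset U_q$ for large $n$. For $t\in I$, Step 1 and Corollary \ref{cor:local} give
\[
t\in T\iff\gamma_n(t)\in G_q\text{ for large }n\iff\gamma_n(I)\subset G_q\text{ for large }n.
\]
The last condition does not involve $t$. Thus $T$ is open and closed in $[0,1]$, a contradiction.

\medskip
\noindent{\bf Step 3.} {\em Every compact connected set $\cY\subset\cX$ with more than one point is a finite union of images of branches.}

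Let $p\in\cY$ and let $\beta$ be a branch of $G_p$. By Step 2 there is $r>0$ such that, whenever $0<s_1<s_2<r$, the set $\cY\cap\beta((s_1,s_2))$ is open in $\cY$. If $\beta(s_1)$ and $\beta(s_2)$ are not in $\cY$, this set is also closed. It does not contain $p$, so it is then empty. It follows that, for $r'$ small, $\cY$ contains either all of $\beta((0,r'])$ or none of it. By Step 2 again, $p$ has a neighbourhood in $\cY$ which is a finite union of initial segments of branches of $G_p$. We conclude by compactness of $\cY$.

\medskip
The image of a branch is a singular horizontal curve, and it is semianalytic by Lemma \ref{lem:semi}. The same is true of a single point. Step 3 with $\cY=\cX$ therefore proves (ii). Since $M$ carries a complete metric \cite{NO}, we obtain (i) by taking for $\cY$ the image of a singular path, for $o$ its initial point, and for $L$ a bound on its length. Finally, (iii) follows from $\cX^o_\Delta=\bigcup_{L\in\N}\cX^{o,L}_{\Delta,g}$.\qed

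\section{Separatrices of the characteristic equation}\label{sec:sep}

It remains to prove Proposition \ref{prop:sep}. We consider a sheet of Lemma \ref{lem:strat} with $\tau_-<0<\tau_+$, and we look for a real Puiseux series $\zeta$ such that
\begin{equation}\label{eq:zeta}
\theta_-<\zeta<\theta_+,\qquad \zeta(y)=\int_0^y c(\cdot,\zeta).
\end{equation}
The idea is to start Picard iteration from the nearer boundary of the sector. The iterates then stay in a complex region where the discriminant does not vanish.

\begin{proof}[Proof of Proposition \ref{prop:sep}]
Replacing $z$ by $-z$ if necessary, we may assume that $\sigma:=-\tau_-$ satisfies $0<\sigma\le\tau_+$ for small $y>0$. At least one of $\theta_\pm$ vanishes at $0$, and $0\le-\theta_-(0)=\sigma(0)\le\tau_+(0)=\theta_+(0)$. Hence $\theta_-(0)=\sigma(0)=0$. Moreover $2\sigma\le\tau_+-\tau_-=\lambda w$, so by \eqref{eq:lambda}
\begin{equation}\label{eq:ratio}
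\frac{w}{\sigma}\ge\frac2\lambda>\frac32,\qquad \liminf_{y\to0^+}\frac w\sigma\ge2.
\end{equation}
We use a new unknown $v$, defined by
\[
z=\theta_-+v\sigma.
\]
By \eqref{eq:ratio}, real values $v\in(1/2,3/2)$ give points of the sector. Write $y=s^k$, with $k$ chosen so that $\theta_-$, $a_-$, $\sigma$ and the $\eta_j$ are holomorphic functions of $s$ near $0$.

\medskip
\noindent{\bf Step 1: the root $\xi$ is holomorphic in $(s,v)$.}
The functions $v_j:=(\eta_j-\theta_-)/\sigma$ are meromorphic in $s$. No $\mathrm{Re}\,\eta_j$ lies strictly between $\theta_-$ and $\theta_+$, so for small $s>0$ we have $\mathrm{Re}\,v_j\le0$ or $\mathrm{Re}\,v_j\ge w/\sigma$. By \eqref{eq:ratio}, either $v_j$ has a pole at $0$ or $|v_j(0)-1|\ge1$. Hence, for $r$ small, $D(s^k,\theta_-+v\sigma)$ does not vanish on the complex domain
\[
\Omega:=\{0<|s|<r\}\times\{|v-1|<1/2\}.
\]
The roots of $P(\cdot,s^k,\theta_-+v\sigma)$ therefore form a finite unramified covering of $\Omega$. Since $\pi_1(\Omega)=\mathbb Z$, this covering becomes trivial once $s$ is replaced by $s^{d!}$; we change $k$ and $r$ accordingly. The roots are then bounded holomorphic functions on $\Omega$, and they extend across $s=0$ by Riemann's theorem. One of them, say $\Xi(s,v)$, equals $\xi(s^k,\theta_-+v\sigma)$ for $s>0$ and $v$ real.

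\medskip
\noindent{\bf Step 2: division by $\sigma$.}
The function
\[
H(s,v):=A\bigl(\Xi(s,v),s^k,\theta_-+v\sigma\bigr)-a_-
\]
is holomorphic near $(0,1)$. For $s>0$ and $v$ real it equals $c(y,z)-c(y,\theta_-)$, so it is real and $|H|\le Kv\sigma$ by \eqref{eq:lip}. Let $n$ be the order of $\sigma$ at $s=0$. The coefficients of $s^0,\dots,s^{n-1}$ in $H$ vanish for real $v$, hence identically. Thus $Q:=H/\sigma$ is holomorphic on $\{|s|<r\}\times\{|v-1|<1/2\}$, and it is real for real arguments. After decreasing $r$, there is $B$ such that $|Q|,|Q_v|\le B$ for $|s|<r$ and $|v-1|\le1/4$.

\medskip
\noindent{\bf Step 3: the fixed point.}
By the definition of the height, $\theta_-+\sigma=\int_0^ya_-$. For $\zeta=\theta_-+v\sigma$, the equation in \eqref{eq:zeta} therefore reads $(v-1)\sigma=\int_0^y\sigma Q$. This is the fixed point equation $v=\mathcal Tv$, where
\[
(\mathcal Tv)(s):=1+\frac1{\sigma(s)}\int_0^s\sigma(u)\,Q(u,v(u))\,ku^{k-1}\,du.
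\]
Consider the holomorphic functions $v$ on $\{|s|<r\}$ which are real on the real axis and satisfy $|v-1|\le1/4$. They form a complete metric space for the supremum norm. Take $r$ so small that $\sigma(s)\neq0$ and $|\sigma(u)|\le2|\sigma(s)|$ whenever $|u|\le|s|$ and $0<|s|<r$. Then $\mathcal Tv$ is holomorphic on $\{|s|<r\}$ and real on the real axis, and
\[
\|\mathcal Tv-1\|_\infty\le2Br^k,\qquad\|\mathcal Tv-\mathcal T\tilde v\|_\infty\le2Br^k\,\|v-\tilde v\|_\infty.
\]
If $2Br^k\le1/4$, the contraction principle gives a fixed point $v$. The series $\zeta=\theta_-+v\sigma$ satisfies \eqref{eq:zeta}, and $\xi(y,\zeta(y))=\Xi(s,v(s))$ is a real Puiseux series too. Hence $y\mapsto(\xi(y,\zeta(y)),y,\zeta(y))$ is an arc in the sheet, and \eqref{eq:zeta} says that its height is zero.
\end{proof}

\appendix

\section{Puiseux series and semianalytic curves}

A \emph{Puiseux series} is a convergent power series in $s=y^{1/k}$, for some integer $k\ge1$. It is \emph{real} if its coefficients are real, and real and imaginary parts are taken coefficientwise. Puiseux series are stable under sums, products, integration from $0$ with respect to $y$, and substitution into analytic functions.

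Puiseux's theorem states that a monic polynomial whose coefficients are Puiseux series splits into linear factors with Puiseux series as roots. The Weierstrass preparation theorem states that an analytic germ $h(x,x')$ with $h(\cdot,0)\not\equiv0$ is the product of a unit and a monic polynomial in $x$ whose other coefficients are analytic in $x'$ and vanish at $0$; both factors are real if $h$ is. See \cite[Chapter 8]{BK} for both results.

A nonzero Puiseux series has the form $f=s^n\cdot(\text{unit})$ with $n\ge0$. So there is a constant $C_0$ such that, for all small $y>0$,
\begin{equation}\label{eq:puiseux}
f(y)\ne0,\qquad y\,|f'(y)|\le C_0|f(y)|,\qquad \max_{[0,y]}|f|\le2|f(y)|.
\end{equation}
The first and third properties also hold on small discs in the complex variable $s$. In particular, two distinct Puiseux series take different values at every small $y>0$.

A subset of $M$ is \emph{semianalytic} if, near each point of $M$, it is a finite union of sets defined by finitely many analytic equations and inequalities. The following result of {\L}ojasiewicz is the case we need of the fact that subanalytic sets of dimension at most $1$ are semianalytic \cite[Theorem 6.1]{BM}.

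\begin{lemma}\label{lem:semi}
The image of an analytic map $[0,1]\to M$ is a semianalytic curve.
\end{lemma}

\end{document}
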